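\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Width}{\operatorname{Width}}
\newcommand{\Depth}{\operatorname{Depth}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Superexponential Density Bounds for Totally Separable Packings of Incongruent Balls and for the Inballs of Hyperplane Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Totally separable packings of balls with arbitrary bounded radii in $\R^d$ are considered. We show that their density is at most $d^{-cd}$ for all large $d$, where $c>0$ is an absolute constant. Up to the value of $c$ this is best possible. In particular, the inballs of the cells of any stationary hyperplane tessellation cover a superexponentially small fraction of space. The proof rests on a local estimate: for $1\leq R\leq d^{1/9}$, a ball of radius $R$ contains the centers of at most $(CR^{1-c})^d$ totally separable unit balls. The same estimate shows that the maximal density of $\rho$-separable unit ball packings in the sense of Bezdek and L\'angi is $\min\{\rho,d\}^{-\Theta(d)}$ as soon as $\rho$ and $d$ exceed an absolute constant.
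\end{abstract}

\section{Introduction}

A packing of convex bodies is totally separable if any two of its members can be separated by a hyperplane which misses the interiors of all members. This notion, and the problem of how dense such packings can be, are due to G. and L. Fejes T\'oth \cite{FF}. For congruent balls the cubic lattice is optimal in the plane \cite{FF} and, by a theorem of Kert\'esz \cite{K}, in $\R^3$. We refer to \cite{F} for more on circles, to \cite{BSS} for the connection with contact numbers, and to the surveys \cite{BK} and \cite{BL24}. In high dimensions, the only upper bounds we know of in the literature are those valid for all packings of congruent balls, from \cite{KL} and \cite{CE} to the recent improvement \cite{Z}. Such bounds cannot go below $2^{-d}$, whereas the cubic lattice packing has density $d^{-(1/2+o(1))d}$. For \textit{incongruent} balls they give no information at all, since without separability such balls can fill space up to a null set.

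This paper deals with the incongruent case. The question can be put in the language of tessellations: which fraction of space can be covered by the inballs of the cells of a hyperplane tessellation? A single cell may be as round as we please, and the cells may live on infinitely many scales. We prove that the fraction is nevertheless at most $d^{-cd}$. The logarithm of the optimal density is thus of exact order $-d\log d$. We also determine the corresponding order for the $\rho$-separable packings of Bezdek and L\'angi \cite{BL19}, in which separability is required only within distance $\rho$ of each ball. Our constant $c$ is very small, and its best value is not determined here.

Section \ref{secback} fixes the notation and collects the tools from Gaussian analysis and convexity. Section \ref{seclocal} is devoted to unit balls in a window of radius $R\leq d^{1/9}$. In Section \ref{secmart} we observe a random center through Gaussian noise and show that the martingale of its conditional means is likely to be found in one of only $e^{o(d)}$ cells. In Section \ref{secdepth} this is used to pass to a large subconfiguration from which every separating hyperplane cuts off only a shallow cap. Section \ref{seccount} turns this into a power saving over the volume bound $(R+1)^d$, and Section \ref{secrho} applies the saving to $\rho$-separable packings. Arbitrary radii are the subject of Section \ref{secglobal}. The contributions of the different scales are summed in Section \ref{secgeneral}. In Section \ref{secstat} we specialize to stationary random tessellations and compare the outcome with the cubic and the Poisson hyperplane tessellation.

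Two of the ingredients adapt known ideas. That Gaussian observations make a conditional covariance small at a low cost in entropy is the principle of Eldan's stochastic localization \cite{E13,E20}, which we use in the observational form of \cite{EM}. The covering in Section \ref{secconv} is a variant of a theorem of Arya, da Fonseca and Mount \cite{AFM}.

\section{Background Material}\label{secback}

\subsection{Totally Separable Packings and Point Sets}

We write $|\cdot|$ for the Euclidean norm, $B$ for the closed unit ball of $\R^d$, $\kappa_d$ for its volume and $B(x,r)=x+rB$. The cardinality of a set $S$ is $\#S$. The letters $C,C_0,C_1,\ldots$ denote absolute constants, and $C$ may change from line to line. By the density of a packing with union $P$ we mean $\limsup_{t\to\infty}\Vol(P\cap tB)/\Vol(tB)$.

A hyperplane will be described by a signed distance function $f(y)=\langle u_f,y\rangle-a_f$ with $|u_f|=1$. A finite set $X\subset\R^d$ is called \textit{totally separable} if there is a finite family $\F$ of such functions with the following two properties.
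\begin{enumerate}
\item For all $f\in\F$ and \textit{all} $x\in X$ we have $|f(x)|\geq1$.
\item For distinct $x,y\in X$ there is $f\in\F$ with $f(x)f(y)<0$.
\end{enumerate}
This says exactly that the unit balls centered at the points of $X$ form a totally separable packing. For non-empty $T\subseteq X$ we put
$$\Width_f(T)=\max_Tf-\min_Tf,\qquad \Depth_f(T)=\min\Big\{\max_Tf,\ \max_T(-f)\Big\}.$$
Neither quantity increases when $T$ is replaced by a subset.

\subsection{Gaussian Tools}

The relative entropy of two probability measures is denoted by $H(\cdot\,|\,\cdot)$. We shall use the following facts.
\begin{enumerate}
\item Applying the data processing inequality to the indicator of an event $A$ gives
\begin{equation}\label{ENT}
\PP(A)\log\frac1{\QQ(A)}\leq H(\PP\,|\,\QQ)+\log2 .
\end{equation}
\item Let $\xi,\xi'$ be standard Gaussian vectors whose coordinate pairs $(\xi_i,\xi_i')$ are independent and jointly Gaussian, with correlations in $[0,\beta]$. Nelson's hypercontractivity theorem \cite{N}, in its two-function form \cite[Chap. 11]{O}, states that for Borel sets $A,A'$,
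\begin{equation}\label{HYP}
\PP(\xi\in A,\ \xi'\in A')\leq\big(\PP(\xi\in A)\,\PP(\xi'\in A')\big)^{1/(1+\beta)} .
\end{equation}
\item Let $|\cdot|_*$ be any Euclidean norm on $\R^d$, let $K$ be a convex body and let $\nu$ have density proportional to $\exp(-|y|_*^2/(2s^2)){\bf1}_K(y)$. By Caffarelli's contraction theorem \cite{C}, $\nu$ is the law of $\Psi(\Gamma)$, where $\Gamma$ is standard Gaussian and $|\Psi(y)-\Psi(y')|_*\leq s|y-y'|$. In particular, $\int|y|_*^2\,\nu(dy)\leq s^2d$ if $K=-K$. Pushing Talagrand's transportation inequality \cite{T} forward by $\Psi$ shows that a random vector $Y$ with law $\mathcal L_Y$ can be coupled with $\Gamma$ so that
\begin{equation}\label{TAL}
\E|Y-\Psi(\Gamma)|_*^2\leq2s^2H(\mathcal L_Y\,|\,\nu).
\end{equation}
\end{enumerate}

\subsection{Coverings of Convex Bodies}\label{secconv}

Let $N(K,L)$ be the least number of translates of $L$ needed to cover $K$. By Pisier's theorem on regular $M$-ellipsoids \cite{P}, for every convex body $K=-K$ there is a Euclidean norm $|\cdot|_*$ such that the ellipsoid $E=\{y:|y|_*\leq\sqrt d\}$ satisfies
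\begin{equation}\label{PIS}
N(K,tE)\leq e^{C_0d/t}\quad\text{and}\quad N(E,tK)\leq e^{C_0d/t},\qquad t\geq1 .
\end{equation}
We also need three classical inequalities for a convex body $L$, see \cite{AGM}; polar bodies are marked by $^\circ$. The Rogers--Shephard inequality gives $\Vol(L-L)\leq4^d\Vol(L)$. The Blaschke--Santal\'o inequality gives $\Vol(L)\Vol((L-s)^\circ)\leq\kappa_d^2$ for the Santal\'o point $s$ of $L$, which is the origin if $L=-L$. The Bourgain--Milman inequality \cite{BM} gives $\Vol(L)\Vol(L^\circ)\geq C^{-d}\kappa_d^2$ for $L=-L$.

These inequalities yield the covering result we need. It is essentially that of \cite{AFM}, and we include a short derivation, based like theirs on Macbeath regions and polarity. Let $K=-K$ be a convex body, $T\subset K$ a finite set, $0<\Delta\leq1$ and $\Omega=\conv T+\Delta K\subseteq 2K$. For $x\in\Omega$ write $D_x(u)=\max_{y\in\Omega}\langle u,y-x\rangle$, and for $x\in T$ define
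$$M_x=(\Omega-x)\cap(x-\Omega),\qquad \Pi_x=(\Omega-x)^\circ=\{u:D_x(u)\leq1\}\subseteq\Delta^{-1}K^\circ .$$
Note that $v\in M_x$ if and only if $|\langle u,v\rangle|\leq D_x(u)$ for all $u$.

Choose a maximal $T^*\subseteq T$ for which the sets $x+\frac15M_x$, $x\in T^*$, are pairwise disjoint. For $y\in T$ there is then $x\in T^*$ with $y-x\in\frac15(M_x+M_y)$, so that for all $u$
$$|D_x(u)-D_y(u)|=|\langle u,y-x\rangle|\leq\tfrac15\big(D_x(u)+D_y(u)\big).$$
Hence $D_y\leq\frac32D_x$ and $y\in x+\frac12M_x$. Moreover, disjointness gives
\begin{equation}\label{PRIMAL}
\sum_{x\in T^*}\Vol(M_x)\leq10^d\Vol(K).
\end{equation}
Since $M_x^\circ=\conv(\Pi_x\cup-\Pi_x)\subseteq\Pi_x-\Pi_x$, we also have
\begin{equation}\label{MAHLER}
\Vol(M_x)\Vol(\Pi_x)\geq C^{-d}\kappa_d^2 .
\end{equation}

Let $s_x$ be the Santal\'o point of $\Pi_x$ and $\Pi_x'=\frac12(s_x+\Pi_x)\subseteq\Pi_x$. We claim that no point $u$ lies in more than $C^d$ of the sets $\Pi_x'$, $x\in T^*$. Among those $x$ with $u\in\Pi'_x$, fix one for which $\Vol(M_x)$ is smallest. By convexity $\Pi_x-u\supseteq\frac12(\Pi_x-s_x)$, whence, using (\ref{MAHLER}),
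$$\Vol((\Pi_x-u)^\circ)\leq2^d\kappa_d^2/\Vol(\Pi_x)\leq C^d\Vol(M_x).$$
If $y$ belongs to the cap $\{y\in\Omega:D_y(u)\leq2\}$ and $v\in\Pi_x$, then $\langle v-u,y-x\rangle\leq1+D_y(u)-D_x(u)\leq3$. The cap is thus contained in $x+3(\Pi_x-u)^\circ$ and has volume at most $C^d\Vol(M_x)$. On the other hand, it contains $x'+\frac15M_{x'}$ whenever $u\in\Pi'_{x'}$. These sets are disjoint and have volume at least $5^{-d}\Vol(M_x)$, which proves the claim.

Consequently $\sum_{x\in T^*}\Vol(\Pi_x)\leq(C/\Delta)^d\Vol(K^\circ)$. Together with (\ref{PRIMAL}), (\ref{MAHLER}) and the Cauchy--Schwarz inequality this yields
$$(\#T^*)^2\,\kappa_d^2\leq(C/\Delta)^d\Vol(K)\Vol(K^\circ)\leq(C/\Delta)^d\kappa_d^2 ,$$
and we arrive at

\begin{proposition}\label{propcover}
Let $K=-K$ be a convex body, $T\subset K$ finite and $0<\Delta\leq1$. Then $T$ is covered by at most $(C/\sqrt\Delta)^d$ sets $x+Q$, where each $Q=-Q$ is a convex body with $x+2Q\subseteq\conv T+\Delta K$.
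\end{proposition}

\section{Local Theory for Congruent Balls}\label{seclocal}

\subsection{The Martingale of Conditional Means}\label{secmart}

Let $T$ be a finite subset of a ball of radius $R\geq1$, which we may center at the origin. Let $\F$ be a finite family of signed distance functions with $|f|\geq1$ on $T$. For $y\in\R^d$ let $\omega(y)\in\{-1,1\}^{\F}$ be the vector of signs of the numbers $f(y)$, zero being counted as positive. The convex sets
$$P_\omega=\{y\in\conv T:\ \omega_ff(y)\geq0\text{ for all }f\in\F\}$$
are called the \textit{cells of $T$}. A cell need not contain any point of $T$.

Consider a standard Gaussian vector $\Gamma$ in $\R^d$ and a random point $U$ of $T$, with an arbitrary joint law. Put $n=\lceil80R^2\rceil$ and observe
$$O_i=(\Gamma,U)+N_i,\qquad i=1,\ldots,2n,$$
where the $N_i$ are standard Gaussian vectors in $\R^{2d}$, independent of each other and of $(\Gamma,U)$. Let $\mathcal A_j$ be the $\sigma$-field generated by $O_1,\ldots,O_j$ and let $m_j=\E(U\,|\,\mathcal A_j)$. This is a martingale with values in $\conv T$. By Bayes' formula, $m_j$ is a continuous function of $\Sigma_j=O_1+\ldots+O_j$. Since martingale increments are orthogonal, we can fix a deterministic $j\in\{n,\ldots,2n-1\}$ with
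\begin{equation}\label{INCR}
\E|m_{j+1}-m_j|^2\leq R^2/n\leq1/80 .
\end{equation}

We show first that the sign vector rarely changes at this step. Let $\lambda$ be the largest eigenvalue of the conditional covariance matrix of $U$ given $\mathcal A_j$, let $e$ be a corresponding unit eigenvector and put $\zeta=\langle(0,e),O_{j+1}\rangle$. Given $\mathcal A_j$, the variable $\zeta$ has variance $1+\lambda$. Its covariance with $\langle e,m_{j+1}\rangle$ equals its covariance with $\langle e,U\rangle$, namely $\lambda$. By the Cauchy--Schwarz inequality,
$$\E\big(|m_{j+1}-m_j|^2\,\big|\,\mathcal A_j\big)\geq\lambda^2/(1+\lambda).$$
Thus (\ref{INCR}) gives $\PP(\lambda>\frac12)\leq\frac6{80}$, and it also gives $\PP(|m_{j+1}-m_j|>\frac12)\leq\frac4{80}$. Since $|f(U)|\geq1$ with certainty, we have for all $f\in\F$ simultaneously
\begin{equation}\label{GAP}
f(m_j)^2=\E(f(U)^2\,|\,\mathcal A_j)-\operatorname{Var}(f(U)\,|\,\mathcal A_j)\geq1-\lambda .
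\end{equation}
Outside the two exceptional events, therefore, $|f(m_j)|>\frac12\geq|f(m_{j+1})-f(m_j)|$ for every $f$, and so
\begin{equation}\label{STABLE}
\PP\big(\omega(m_j)=\omega(m_{j+1})\big)\geq7/8 .
\end{equation}

Next we show that a sign vector as stable as this has few likely values. Let $\PP$ also denote the law of $(O_1,\ldots,O_{2n})$, and let $\QQ$ be the law obtained when $U$ is replaced by $0$ in the observations. We keep $m_j$ and $m_{j+1}$ as the same functions of $\Sigma_j$ and $\Sigma_{j+1}$. Conditioning on $(\Gamma,U)$ and using the convexity of relative entropy gives $H(\PP\,|\,\QQ)\leq nR^2$.

Under $\QQ$ the coordinate pairs of $(\Sigma_j,\Sigma_{j+1})$ are independent, centered and jointly Gaussian. The squared correlation is $\beta^2:=1-(j+1)^{-2}$ in the first $d$ coordinates and $j/(j+1)\leq\beta^2$ in the others. Write $1/(1+\beta)=\frac12+\alpha$, so that $\alpha\geq(1-\beta^2)/8\geq1/(32n^2)$. Put
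$$q_\omega=\QQ(\omega(m_j)=\omega),\qquad q'_\omega=\QQ(\omega(m_{j+1})=\omega),\qquad p=\exp\big(-256n^2(nR^2+1)\big),$$
and call $\omega$ \textit{light} if $q_\omega\leq p$. Let $A$ be the event that $\omega(m_j)$ and $\omega(m_{j+1})$ coincide and are light. By (\ref{HYP}), applied after rescaling the coordinates,
$$\QQ(A)\leq\sum_{\omega\text{ light}}(q_\omega q'_\omega)^{1/2+\alpha}\leq p^\alpha\sum_\omega\sqrt{q_\omega q'_\omega}\leq p^\alpha\leq e^{-8(nR^2+1)} .$$
Now (\ref{ENT}) yields $\PP(A)\leq1/8$. At most $1/p\leq\exp(CR^8)$ sign vectors are not light, and by (\ref{STABLE}) the point $m_j$ lies in one of the corresponding cells with probability at least $3/4$.

It remains to compare $m_j$ with $U$. Let $|\cdot|_*$ be a Euclidean norm and suppose that $|\Psi(y)-\Psi(y')|_*\leq2|y-y'|$. The first $d$ coordinates of $\Sigma_j/j$ form an $\mathcal A_j$-measurable vector $\hat\Gamma$ with $\E|\Gamma-\hat\Gamma|^2=d/j\leq d/R^2$. A conditional mean minimizes the mean square error in every Euclidean norm, so
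\begin{equation}\label{THETA}
\big(\E|U-m_j|_*^2\big)^{1/2}\leq\big(\E|U-\Psi(\hat\Gamma)|_*^2\big)^{1/2}\leq\Theta:=\big(\E|U-\Psi(\Gamma)|_*^2\big)^{1/2}+\frac{2\sqrt d}R .
\end{equation}
Hence $|U-m_j|_*\leq2\Theta$ with probability at least $3/4$. With probability at least $1/2$, then, $U$ is within $2\Theta$ of one of the above $\exp(CR^8)$ cells. Choosing the best of them, we obtain

\begin{proposition}\label{propcell}
Let $T,\F,R,\Gamma,U,\Psi$ be as above and let $\Theta$ be given by (\ref{THETA}). There is a cell $P$ of $T$ such that, with probability at least $\exp(-C_1R^8)$, the point $U$ is within $|\cdot|_*$-distance $2\Theta$ of $P$.
\end{proposition}

The probability bound depends neither on the dimension nor on the number of hyperplanes. Observe also that (\ref{GAP}) requires each hyperplane to avoid all the balls, and not just those which it is meant to separate.

\subsection{Depth Reduction for Evenly Spread Configurations}\label{secdepth}

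Let $K=-K$ be a convex body, let $|\cdot|_*$ and $E$ satisfy (\ref{PIS}), and put
\begin{equation}\label{WEIGHT}
w(y)=\exp(-|y|_*^2/2){\bf1}_K(y).
\end{equation}
In this subsection $T_0\subset K$ is a non-empty finite set lying in some Euclidean ball of radius $R=d^{1/9}$. Further, $\F$ is a finite family of signed distance functions with $|f|\geq1$ on $T_0$ and $|\langle u_f,y\rangle|\leq b$ for all $y\in K$. We write $\Lambda=\sum_{x\in T_0}w(x)$ and assume that, for some $\eps\in(0,1)$,
\begin{equation}\label{SPREAD}
\sum_{x\in T_0}w\Big(\frac{y-x}\eps\Big)\leq\eps^{(1-\eps)d}\Lambda\qquad\text{for all }y\in\R^d .
\end{equation}

We check first that the probability measure $\mu(x)=w(x)/\Lambda$ on $T_0$ is close to a Lipschitz image of a Gaussian, even after conditioning on a set $T\subseteq T_0$ with $\mu(T)\geq e^{-\eta d}$. Let $U$ have law $\mu_T=\mu(\cdot\,|\,T)$. Let $G$ be independent of $U$ with density $w/I$, where $I=\int w$, and let $q$ be the density of $Y=U+\eps G\in(1+\eps)K$. Given $Y=y$, the point $U$ equals $x$ with probability $\mu_T(x)w((y-x)/\eps)/(\eps^dIq(y))$. This conditional law has non-negative entropy relative to the law on $T_0$ with weights proportional to $w((y-x)/\eps)$. Averaging over $y$ and using (\ref{SPREAD}), we get
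$$\E\log q(Y)\leq\E\log\frac{\mu_T(U)\,\eps^{(1-\eps)d}\Lambda}{\eps^dI}\leq\eta d-\frac12\E|U|_*^2+\eps d\log\frac1\eps-\log I .$$
Let $\nu$ be the law of $(1+\eps)G$ and $g$ its density. Since $\E|Y|_*^2\leq\E|U|_*^2+\eps^2d$,
$$-\E\log g(Y)\leq\frac12\E|U|_*^2+\frac{\eps^2d}2+d\log(1+\eps)+\log I .$$
Adding these relations gives $H(\mathcal L_Y\,|\,\nu)\leq(\eta+\eps')d$ with $\eps'=\eps(2+\log(1/\eps))$.

Now apply (\ref{TAL}) with $s=1+\eps\leq2$ and extend the coupling to $U$ by means of its conditional law given $Y$. For $d$ so large that $2/R\leq\eps$, the quantity in (\ref{THETA}) satisfies
$$\Theta\leq\Big(2\eps+\sqrt{8(\eta+\eps')}\Big)\sqrt d\leq5\sqrt{(\eta+\eps')d}.$$
Put $\tau=10\sqrt{\eta+\eps'}$. As $C_1R^8=C_1d^{8/9}\leq\eps d\leq\tau d$ for large $d$, Proposition \ref{propcell} provides a cell $P$ of $T$ with $\mu_T(P+\tau E)\geq e^{-\tau d}$. If $k$ is a positive integer with $\tau\leq1/k$, then $N(\tau E,K/k)\leq e^{C_0k\tau d}$ by (\ref{PIS}). Hence there are a vector $v$ and a set $T'\subseteq T$ with
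\begin{equation}\label{STEP}
T'\subseteq P+v+K/k,\qquad\mu(T')\geq\exp\big(-(\eta+(C_0k+1)\tau)d\big).
\end{equation}

Let us see how this step affects a function $f\in\F$. Since $f$ does not change sign on $P$,
$$\Depth_f(T')\leq|\langle u_f,v\rangle|+b/k .$$
Since $T'$ is contained both in $T$ and in $\conv T+v+K/k$,
$$\Width_f(T')\leq\Width_f(T)-|\langle u_f,v\rangle|+b/k .$$
The uncontrolled shift $v$ cancels in the sum of these inequalities, leaving
\begin{equation}\label{TELE}
\Depth_f(T')\leq\Width_f(T)-\Width_f(T')+2b/k .
\end{equation}

We repeat the step $k$ times. Define $\eta_0=0$ and $\eta_{i+1}=\eta_i+10(C_0k+1)\sqrt{\eta_i+\eps'}$. For fixed $k$ we have $\eta_k\to0$ as $\eps\to0$, so we can choose $\eps=\eps(k)$ with $10\sqrt{\eta_k+\eps'}\leq1/k$. Then (\ref{STEP}) produces sets $T_0\supseteq T_1\supseteq\ldots\supseteq T_k$ with $\mu(T_i)\geq e^{-\eta_id}\geq e^{-d}$. Summing (\ref{TELE}) and using $\Width_f(T_0)\leq2b$, we find
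$$k\Depth_f(T_k)\leq\sum_{i=1}^k\Depth_f(T_i)\leq4b .$$
Finally, $\#T_k\geq\mu(T_k)\Lambda$, because $w\leq1$. This proves

\begin{proposition}\label{propdepth}
For every integer $k\geq1$ there are $\eps(k)\in(0,1)$ and $d(k)$ with the following property. In the setting of this subsection, suppose that $d\geq d(k)$ and that (\ref{SPREAD}) holds with $\eps=\eps(k)$. Then there is $T\subseteq T_0$ with $\#T\geq e^{-d}\Lambda$ and $\Depth_f(T)\leq4b/k$ for all $f\in\F$.
\end{proposition}

\subsection{Counting Totally Separable Points in a Ball}\label{seccount}

Let $X$ be a totally separable set, with family $\F$, contained in a ball of radius $R\in[1,d^{1/9}]$. For $S\subseteq X$ let $\F(S)$ consist of those $f\in\F$ which take both signs on $S$, and define
$$\Range(S)=\max_{f\in\F(S)}\Width_f(S),$$
with $\Range(S)=1$ if $\#S=1$. Thus $1\leq\Range(S)\leq2R$. We work with an integer $k\geq4$ and the derived parameters
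$$\Delta=\frac4k,\qquad\eps=\eps(k),\qquad\sigma_0=e^{-2(C_0+3)/\eps},\qquad r_0=\frac1{\eps\Delta\sigma_0},$$
and with a number $c\in(0,\eps/2]$. Both $k$ and $c$ will be fixed below as absolute constants. Assume that $d\geq d(k)$.

Choose a non-empty $S\subseteq X$ maximizing $\#S/\Range(S)^{(1-c)d}$ and put $r=\Range(S)$. By this choice,
\begin{equation}\label{EXTR}
\#T\leq t^{(1-c)d}\,\#S\qquad\text{whenever }T\subseteq S\text{ and }\Range(T)\leq tr .
\end{equation}
Our aim is to show that $r<r_0$, so suppose that $r\geq r_0$. The convex body
$$K=\{y:\ |y|\leq2R,\ |\langle u_f,y\rangle|\leq r\text{ for all }f\in\F(S)\}$$
contains $S-S$. Take $|\cdot|_*$, $E$ and $w$ as in (\ref{PIS}) and (\ref{WEIGHT}).

We look for a window in which $S$ is evenly spread. The function
$$\Phi(\sigma,z)=\sigma^{-(1-\eps)d}\sum_{x\in S}w\Big(\frac{x-z}\sigma\Big),\qquad\sigma\in[1/r,1],\ z\in\R^d,$$
is upper semicontinuous with compact support. From now on, $(\sigma,z)$ is a point at which it attains its maximum. The set $T_0=S\cap(z+\sigma K)$ has range at most $2\sigma r$, so that (\ref{EXTR}) and $c\leq\eps/2$ give
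$$\Phi(\sigma,z)\leq2^d\sigma^{\eps d/2}\,\#S .$$
On the other hand, by (\ref{PIS}) some translate of $E$ contains at least $e^{-C_0d}\#S$ points of $S$. If $z'$ is one of them, all of them lie in $z'+(K\cap2E)$. Therefore
$$\Phi(\sigma,z)\geq\Phi(1,z')\geq e^{-(C_0+2)d}\,\#S .$$
Comparing the two estimates shows that $\sigma\geq\sigma_0$. In particular $\eps\sigma\geq1/r$, and so $\Phi(\eps\sigma,y)\leq\Phi(\sigma,z)$ for all $y$.

Move the origin to $z$. The last inequality then implies (\ref{SPREAD}) for the set $T_0$, the body $\sigma K$ and the norm $|\cdot|_*/\sigma$, with
$$\Lambda=\sigma^{(1-\eps)d}\Phi(\sigma,z)\geq\sigma^de^{-(C_0+2)d}\,\#S .$$
Proposition \ref{propdepth}, used with the family $\F(S)$ and $b=\sigma r$, yields a set $T\subseteq T_0$ with $\#T\geq e^{-d}\Lambda$. Replacing $f$ by $-f$ where necessary, we have $f\leq\Delta\sigma r$ on $T$ for every $f\in\F(S)$. Hence $f\leq2\Delta\sigma r$ on $\conv T+\Delta\sigma K$.

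Apply now Proposition \ref{propcover} to $T$ and $\sigma K$. For one of the covering sets $x+Q$, the set $T'=T\cap(x+Q)$ satisfies
\begin{equation}\label{LARGE}
\#T'\geq\big(\sigma\sqrt\Delta/C_2\big)^d\,\#S ,
\end{equation}
where $C_2$ depends neither on $k$ nor on $c$. Let $f\in\F(T')\subseteq\F(S)$ and $h=\max_{y\in Q}\langle u_f,y\rangle$. Since $f$ is positive somewhere on $x+Q$, we have $f(x)+h>0$. Since $x+2Q\subseteq\conv T+\Delta\sigma K$, we have $f(x)+2h\leq2\Delta\sigma r$. It follows that $\Width_f(T')\leq2h\leq4\Delta\sigma r$. As $4\Delta\sigma r\geq1$, this shows that $\Range(T')\leq4\Delta\sigma r$.

The range has thus shrunk by a factor of order $\sigma\Delta$, at a cost of only $\sigma\sqrt\Delta$ per dimension in cardinality. Combining (\ref{LARGE}) with (\ref{EXTR}) gives $\sigma\sqrt\Delta/C_2\leq(4\Delta\sigma)^{1-c}$ and consequently
$$(4\Delta\sigma_0)^c\leq(4\Delta\sigma)^c\leq4C_2\sqrt\Delta .$$
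Fix first $k$ so that $4C_2\sqrt\Delta\leq1/2$. This determines $\eps$, $\sigma_0$ and $r_0$. Then fix $c\in(0,\eps/2]$ so that $(4\Delta\sigma_0)^c>1/2$. With these choices the last display is impossible, and hence $r<r_0$.

Distinct points of $S$ are at distance at least $2/r$ in the norm with unit ball $K$, and $S$ lies in a translate of $K$. A comparison of volumes gives $\#S\leq(1+r)^d\leq(1+r_0)^d$. By the choice of $S$,
$$\#X\leq\Range(X)^{(1-c)d}\,\#S\leq(2R)^{(1-c)d}(1+r_0)^d .$$
For $d<d(k)$ the radius $R$ is bounded by an absolute constant, and the volume bound $\#X\leq(R+1)^d$ suffices. Altogether, we have established

\begin{theorem}\label{thmlocal}
There are absolute constants $c>0$ and $C$ such that, for all $d\geq1$ and $1\leq R\leq d^{1/9}$, every totally separable set contained in a ball of radius $R$ in $\R^d$ has at most $(CR^{1-c})^d$ points.
\end{theorem}

The exponent $1-c$ cannot be replaced by a number below $1/2$. Indeed, for $R\geq2$ the sphere of radius $R$ about the origin carries at least $(\sqrt R/2)^{d-1}$ points $x$ with mutual distances at least $2\sqrt R$. The functions $f_x(y)=\langle x,y\rangle/R-(R-1)$ show that these points are totally separable.

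\subsection{Densities in the $\rho$-Separable Case}\label{secrho}

Following \cite{BL19}, a packing of unit balls is called $\rho$-\textit{separable} if, for each of its centers $x$, the balls contained in $B(x,\rho)$ form a totally separable packing on their own. Let $\delta(\rho,d)$ be the supremum of the densities of such packings in $\R^d$.

Let $\rho\geq3$ and $R=\min\{(\rho-1)/2,d^{1/9}\}$. The centers falling into any ball of radius $R$ form a totally separable set, since their unit balls all lie in $B(x,\rho)$ for any one of these centers $x$. Averaging Theorem \ref{thmlocal} over the positions of the ball gives $\delta(\rho,d)\leq(CR^{-c})^d$, and here $R\geq\frac13\min\{\rho,d\}^{1/9}$.

For the opposite direction, a maximal set of centers with mutual distances at least $\rho$ gives a $\rho$-separable packing of density at least $\rho^{-d}$. The cubic lattice gives one of density $\kappa_d2^{-d}\geq d^{-d/2}$. This leads to

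\begin{corollary}\label{corrho}
With $c$ as in Theorem \ref{thmlocal}, for all $d\geq1$ and $\rho\geq3$ we have
$$\min\{\rho,d\}^{-d}\leq\delta(\rho,d)\leq\big(C\min\{\rho,d\}^{-c/9}\big)^d .$$
\end{corollary}

In particular, for every $a>0$, separability within a radius depending on $a$ alone forces the density below $a^d$ in all high dimensions.

\section{Density Theory for Incongruent Balls}\label{secglobal}

\subsection{Density Bound for the General Case}\label{secgeneral}

We now allow the radii to vary. Let $\delta^*(d)$ be the supremum of the densities of totally separable packings of balls in $\R^d$ whose radii are bounded from above. No lower bound on the radii is imposed. The central result of the paper reads as follows.

\begin{theorem}\label{thmmain}
There are absolute constants $c'>0$ and $d_0$ such that the following holds for $d\geq d_0$. If the balls of a totally separable packing in $\R^d$ have radii at most $r_*$ and centers in a compact set $W$, then their total volume is at most
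$$d^{-c'd}\,\Vol\big(W+d^{1/9}r_*B\big).$$
In particular,
$$d^{-d/2}\leq\delta^*(d)\leq d^{-c'd}.$$
\end{theorem}

A density bound for congruent balls would not suffice here, because the number of size classes is unlimited. Two separate effects are involved.
\begin{itemize}
\item Within one size class, Theorem \ref{thmlocal} shows that blowing up the balls by a factor $A$ increases the covered volume by a factor of at least $(A^c/C)^d$.
\item Blow-ups from many different classes cannot overlap much. A hyperplane touching a small ball has to miss every larger ball whose blow-up contains it, and a single normal direction is rarely compatible with many such constraints.
\end{itemize}

\paragraph*{Proof of Theorem \ref{thmmain}}
We may assume that $r_*=1$ and that the packing is finite. Let $X$ be its set of centers, and let $\mathcal H$ be a finite family of hyperplanes which separates all pairs of balls and misses their interiors. We enlarge the radius at $x\in X$ to $r_x=\min\{1,\dist(x,\bigcup\mathcal H)\}$. The packing stays totally separable, and every ball with $r_x<1$ now touches a hyperplane of $\mathcal H$. Put $A=d^{1/9}/4$, which is at least $1$ for large $d$, and
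$$X_j=\{x\in X:\ 2^{-j-1}<r_x\leq2^{-j}\},\qquad j\geq0 .$$

Let $\mathcal B_j$ be a maximal family of pairwise disjoint balls $B(x,A2^{-j})$ with $x\in X_j$. The concentric balls of twice the radius cover $X_j$. After dilation by $2^{j+1}$, the set $X_j$ is totally separable and the covering balls have radius $4A=d^{1/9}$. Theorem \ref{thmlocal} gives $\#X_j\leq(CA^{1-c})^d\#\mathcal B_j$, whence
\begin{equation}\label{BLOW}
\sum_{x\in X}\kappa_dr_x^d\leq(CA^{-c})^d\sum_{j\geq0}\ \sum_{D\in\mathcal B_j}\Vol(D).
\end{equation}

To estimate the double sum, let $\ell=\lceil\log_2(100d)\rceil$ and restrict $j$ to one residue class modulo $\ell$. Go through the corresponding balls in order of decreasing radius, and retain a ball unless it meets the boundary of a ball retained earlier. For a retained $D\in\mathcal B_j$ and $i\geq1$, put $t=2^{-i\ell}$. The balls of $\mathcal B_{j+i\ell}$ meeting the boundary of $D$ are disjoint and lie in a shell of volume
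$$\big((1+2t)^d-(1-2t)^d\big)\Vol(D)\leq5dt\Vol(D).$$
The sum of these bounds over $i\geq1$ is less than $\Vol(D)$. Thus the retained balls carry at least half of the total volume of the residue class.

Any two retained balls are nested or disjoint. Say that a retained ball has generation $n$ if it is properly contained in exactly $n$ retained balls, and let $V_n$ be the total volume of generation $n$. Balls of the same generation are disjoint, so $V_n\leq V_0\leq\Vol(W+AB)$.

For a ball $D=B(x,a)$ and a unit vector $u$, consider the double cap
$$D^u=\{y\in D:\ |\langle u,y-x\rangle|\geq a/(4A)\}.$$
By Chebyshev's inequality, $\Vol(D^u)/\Vol(D)\leq16A^2/(d+2)\leq1/2$. Let $\mathcal N$ be a $1/(8A)$-net of the unit sphere with at most $(17A)^d$ elements. We claim that for every chain $D_0\supsetneq D_1\supsetneq\ldots\supsetneq D_n$ of retained balls there is $u\in\mathcal N$ with
\begin{equation}\label{CHAIN}
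D_{i+1}\subseteq D_i^u,\qquad i=0,\ldots,n-1 .
\end{equation}

To see this, let $n\geq1$ and write $D_i=B(x_i,A2^{-j_i})$. As $j_n\geq1$, there is a hyperplane $L\in\mathcal H$ with $\dist(x_n,L)\leq2^{-j_n}$. Let $u_L$ be its unit normal. For $y\in D_{i+1}$ we have $|y-x_n|\leq2A2^{-j_{i+1}}$, and so
$$\dist(y,L)\leq3A2^{-j_{i+1}}\leq\tfrac182^{-j_i},\qquad\text{whereas}\qquad\dist(x_i,L)>\tfrac122^{-j_i}.$$
Therefore $|\langle u_L,y-x_i\rangle|\geq\frac382^{-j_i}$. Replacing $u_L$ by a nearest point $u$ of $\mathcal N$ changes the left-hand side by at most $\frac182^{-j_i}$, and (\ref{CHAIN}) follows.

Fix $u\in\mathcal N$. By induction on $n$, the balls of generation $n$ whose chain of ancestors satisfies (\ref{CHAIN}) have total volume at most $2^{-n}V_0$. Consequently $V_n\leq\min\{1,(17A)^d2^{-n}\}V_0$ and
$$\sum_{n\geq0}V_n\leq\big(d\log_2(17A)+3\big)\Vol(W+AB).$$
Summing over the $\ell$ residue classes and returning to (\ref{BLOW}), we conclude that the total volume of the packing is at most
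$$2\ell\big(d\log_2(17A)+3\big)(CA^{-c})^d\Vol(W+AB)\leq d^{-cd/10}\Vol(W+AB)$$
for all large $d$. This is the first assertion, with $c'=c/10$.

The balls meeting $tB$ have their centers in $W=(t+r_*)B$, and letting $t\to\infty$ gives the upper bound for $\delta^*(d)$. The lower bound comes from the cubic lattice packing.\hfill$\Box$

\begin{remark}
Passing to inballs extends Theorem \ref{thmmain} to other shapes. If each member of a totally separable packing of uniformly bounded convex bodies has at most $v^d$ times the volume of its inball, then the density is at most $v^dd^{-c'd}$. With $v$ an absolute constant, this applies for instance to regular cross-polytopes of varying sizes and orientations.
\end{remark}

\subsection{Inballs in the Stationary Case}\label{secstat}

Consider a stationary, locally finite random system of hyperplanes in $\R^d$ which induces a tessellation with bounded cells, see \cite{SW}. No Poisson, isotropy or moment assumption is made. Let $Z_y$ be the almost surely unique cell containing the point $y$, and let $r(Z)$ be the inradius of a cell $Z$. The fraction of space covered by the inballs, one in each cell, is
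$$\vartheta=\E\,\frac{\kappa_d\,r(Z_0)^d}{\Vol(Z_0)} .$$
For $a>0$ put $\varphi_a(Z)=\kappa_dr(Z)^d/\Vol(Z)$ if $Z$ has diameter at most $a$, and $\varphi_a(Z)=0$ otherwise. Inballs of distinct cells form a totally separable packing. By stationarity and Theorem \ref{thmmain},
$$\Vol(tB)\,\E\varphi_a(Z_0)=\E\int_{tB}\varphi_a(Z_y)\,dy\leq d^{-c'd}\Vol\big((t+a+d^{1/9}a)B\big).$$
Letting first $t\to\infty$ and then $a\to\infty$, and applying Markov's inequality, we get

\begin{corollary}\label{corstat}
For $d\geq d_0$, every stationary hyperplane tessellation of $\R^d$ with bounded cells satisfies $\vartheta\leq d^{-c'd}$. In particular, with probability at least $1-d^{-c'd/2}$, the volume of its zero cell is at least $d^{c'd/2}$ times that of the inball.
\end{corollary}

It is instructive to compare this with the classical models. For the cubic tessellation, $\vartheta=\kappa_d2^{-d}$, so that $\vartheta^{1/d}\sim\sqrt{\pi e/(2d)}$. For the isotropic Poisson hyperplane tessellation of intensity $\gamma$, the cell intensity is $\kappa_d(\gamma\kappa_{d-1}/(d\kappa_d))^d$ and the inradius of the typical cell is exponentially distributed with parameter $2\gamma$, see \cite[Chap. 10]{SW}. This gives
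$$\vartheta=d!\,\kappa_d^2\Big(\frac{\kappa_{d-1}}{2d\kappa_d}\Big)^d,\qquad\vartheta^{1/d}\sim\sqrt{\frac{\pi}{2d}} .$$
By contrast, the inballs of the Voronoi tessellation generated by a saturated packing of unit balls cover a fraction of at least $2^{-d}$. Corollary \ref{corstat} shows that the superexponential decay seen in the first two examples is shared by all hyperplane tessellations, however the hyperplanes are correlated.

\begin{remark}
The iteration in Section \ref{secdepth} makes the constants $c$ and $c'$ extremely small, and we have not tried to optimize them. The above examples suggest that $\delta^*(d)=d^{-(1/2+o(1))d}$ and that the right exponent in Theorem \ref{thmlocal} is $1/2$. Our arguments prove neither of these sharper statements.
\end{remark}

\end{document}
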